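\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\bA{\mathbf{A}}
\def\bH{\mathbf{H}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\dom{\mathfrak{d}}
\def\but{\setminus}
\def\phi{\varphi}
\def\xr#1{\xrightarrow{#1}}
\def\dl{\lim\nolimits}
\def\rp{\prod\nolimits^*}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Sh}{Sh}
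\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{Compact supports versus nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is independent of ZFC whether locally compact separable metrizable spaces of the same
strong shape have isomorphic Steenrod--Sitnikov homology.

We construct two such spaces, of dimension two, whose first homology groups are $0$ and
$\prod\Z/\bigoplus\Z$. Under the Continuum Hypothesis they have the same strong shape.
Under the Proper Forcing Axiom they do not even have the same shape.

On the other hand, \v Cech homology with compact supports is a functor on the strong shape category of such
spaces if and only if $\dl^1\bA=0$, where $\bA$ is the Marde\v si\'c--Prasolov system.
This single condition also implies that their Steenrod--Sitnikov homology groups are determined by strong shape.
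No assumption on $\dl^2\bA,\dl^3\bA,\dots$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a {\it local compactum}, that is, a locally compact separable metrizable space.
There are two ways to reach $X$ from polyhedra.
\begin{itemize}
\item From the inside, $X$ is a union of compacta $K_i\subset\Int K_{i+1}$, and each $K_i$ is an inverse limit of
compact polyhedra $Q_{ik}$. This gives the Steenrod--Sitnikov homology $H_n(X)=\colim_i H_n(K_i)$,
where $H_n(K_i)$ is Steenrod homology, and the \v Cech homology with compact supports
$pH_n(X)=\colim_i\lim_k H_n(Q_{ik})$.
\item From the outside, $X$ is approximated by the nerves $P_\beta$ of its open covers, or by its
ANR neighborhoods. This gives the \v Cech homology $qH_n(X)=\lim H_n(P_\beta)$, the derived limits
$\dl^s H_n(P_\beta)$, the strong homology $\bar H_n(X)$, the shape and the strong shape.
\end{itemize}
The inner approximation determines the outer one by passage to a colimit.
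This paper is about the converse.

In \cite[Problem II]{M} Melikhov asks, for separable metrizable spaces, (a) whether $H_n(X)$ can be recovered
from the derived limits of the homology of the nerves, and (b) whether the \v Cech cohomology $H^n(X)$ can be
recovered from the derived limits of the cohomology of compact subsets.
Part (b) has a positive answer for local compacta, and part (a) for {\it coronated polyhedra}, i.e.\ metrizable spaces
that become polyhedra once a compact subset is removed.
In the two crossed cases he expects that ZFC gives no satisfactory answer.

The evidence for this is an example of Marde\v si\'c and Prasolov \cite{MP}. It involves the inverse system $\bA$
of the groups
\[A_f=\bigoplus_{I_f}\Z,\qquad I_f=\{(i,k)\mid k\le f(i)\},\qquad f\in\N^\N,\]
with projections as bonding maps.
The group $\dl^1\bA$ is nonzero under the Continuum Hypothesis \cite{MP}, and more generally when the
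dominating number $\dom$ equals $\aleph_1$ \cite{DSV}.
It vanishes under the Proper Forcing Axiom (PFA) \cite{DSV} and after adding $\aleph_2$ Cohen reals
\cite{DSV}, \cite{Ka}.
If $\dl^s\bA\ne 0$ for some $s>0$, then $\bar H_*$ differs from $H_*$ on local compacta.

This shows that one particular recipe for recovering $H_*(X)$, namely strong homology, may fail.
It does not exclude other recipes.
To ask whether there is any recipe at all is essentially to ask whether Steenrod--Sitnikov homology is
an invariant of strong shape.
This is an old problem, which was emphasized by Sklyarenko and is one of the motivations of fine shape theory;
see \cite[\S1]{M-I}, where it is recorded as open.

For local compacta the closest earlier result is due to Bannister, Bergfalk and Moore \cite{BBM}.
Building on \cite{BL}, they showed that consistently $H_*=\bar H_*$ on all local compacta, and so
$H_*$ is consistently a strong shape invariant there.
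Bannister \cite{Ba} removed their large cardinal hypothesis.
That approach requires $\dl^s\bA=0$ for all $s>0$.
It is not available under PFA, which implies $\dl^2\bA\ne0$ \cite{Be}.
A different approach is to supply the indexing set with a topology \cite{M-II}; we use no such extra structure.

\subsection{On Problem II(a)}

Let $C(X)$ be the inverse system of singular chain complexes of the ANR neighborhoods of $X$, regarded as
an object of the derived pro-category (see \S\ref{chains}).
It is an invariant of strong shape, and it determines the groups $\dl^sH_t(P_\beta)$, the spectral sequence
that they form, and $\bar H_*(X)$.
Let $c(X)$ be the double system of chain complexes $C_*(Q_{ik})$, regarded as an ind-pro-object of the
homotopy category of finitely generated free complexes.
Thus $C(X)$ records the outer approximation and $c(X)$ the inner one.
Our first result says exactly when the former determines the latter functorially
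(see Corollary \ref{functor} and Theorem \ref{necessity}).

\begin{maintheorem}\label{thA}
The following are equivalent.

(1) $\dl^1\bA=0$.

(2) For local compacta $X$ and $Y$, every morphism $C(X)\to C(Y)$ induces a morphism $c(X)\to c(Y)$,
functorially and so that continuous maps induce the usual morphisms.

(3) For every $n$ the functor $pH_n$ factors through the strong shape category of local compacta.

(4) The same holds for some $n\ge 1$.

\noindent
If these conditions hold, then local compacta with $C(X)\simeq C(Y)$ have $H_n(X)\simeq H_n(Y)$ for all $n$.
In particular, this applies to local compacta of the same strong shape.
\end{maintheorem}

So under PFA the groups $H_n(X)$ are determined by strong shape, even though strong homology does not compute them.
The reconstruction is explicit.
\v Cech homology is the limit of the homology of all complexes $B$, taken over all morphisms $C(X)\to B$.
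We show that if $B$ runs instead over {\it reduced products} of sequences of complexes, then this limit
becomes $pH_n(X)$ (Theorem \ref{reconstruction}).

Without a set-theoretic hypothesis no reconstruction is possible, functorial or not
(see Theorem \ref{examples}).

\begin{maintheorem}\label{thB}
There are two-dimensional local compacta $X$ and $Y$, constructed in ZFC, with
\[H_1(X)=0\qquad\text{and}\qquad H_1(Y)\simeq\prod_{\N}\Z\Big/\bigoplus_{\N}\Z,\]
such that

(1) if $\dom=\aleph_1$, then $X$ and $Y$ have the same strong shape;

(2) if $\dl^1\bA=0$, then $X$ and $Y$ do not have the same shape.
\end{maintheorem}

Hence the strong shape invariance of the groups $H_n$ on local compacta is independent of ZFC.
It fails if $2^{\aleph_0}=\aleph_1$ and is consistent with $2^{\aleph_0}=\aleph_2$.
Theorem \ref{thB} also shows that ZFC does not decide whether two specific local compacta have the same shape
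in the classical sense.

The use of chain complexes in Theorem \ref{thA} is unavoidable: in ZFC, the homology pro-groups of the nerves do not
determine $H_n(X)$ (Example \ref{groups}).

\subsection{On Problem II(b)}

The complement of a locally compact subset of a sphere is a coronated polyhedron (see \cite{M}).
Alexander duality turns the two theorems into the following statement.
It is independent of ZFC whether the \v Cech cohomology of such a complement is determined by the system of
cochain complexes of its compact subsets (Corollary \ref{dual}).

\subsection{On Alexandroff's homomorphism}

Theorem C of \cite{M} deduces the surjectivity of the natural map $\tau_n^X\colon pH_n(X)\to qH_n(X)$
from three hypotheses: $\dl^1\bA=0$, $\dl^2H_{n+1}(P_\beta)=0$, and a general vanishing of $\dl^3$.
By a remark of Bergfalk quoted there, the first and the third appear to be incompatible.
Our method removes the third (see Theorem \ref{tau} and Example \ref{kernel}).

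\begin{maintheorem}\label{thC}
If $\dl^1\bA=0$, then for every local compactum $X$ there is an exact sequence
\[pH_n(X)\xr{\tau_n^X}qH_n(X)\to\dl^2H_{n+1}(P_\beta),\]
and the natural map $H_n(X)\to\bar H_n(X)$ is injective.
If $\dom=\aleph_1$, the latter map has a nonzero kernel for some local compactum $X$ and $n=1$.
\end{maintheorem}

\section{Background}

Throughout, $\N=\{0,1,\dots\}$, ``almost all'' means all but finitely many, and $f\le^*g$ means that
$f(i)\le g(i)$ for almost all $i$.
A subset of $\N^\N$ is {\it dominating} if it is cofinal with respect to $\le^*$; the least size of such a subset is $\dom$.
For abelian groups $G_j$, $j\in\N$, we write $\rp_jG_j=\prod_jG_j\big/\bigoplus_jG_j$.
A {\it tower} is an inverse sequence.

\subsection{Strong shape and chains}\label{chains}

We use the language of $\infty$-categories \cite{Lu}, so that limits and colimits of spaces and complexes
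are homotopy limits and colimits.
Let $\cS$, $\cS_*$ and $\cD$ be the $\infty$-categories of spaces, of pointed spaces, and of complexes of abelian
groups up to quasi-isomorphism.
Homotopy classes of morphisms are denoted by $[-,-]$.

We identify an inverse system in any of these categories with its limit in the corresponding pro-category,
and call the objects of the original category {\it constant}.
Mapping spaces are given by
\[\Map\big(\lim_\beta B_\beta,\,\lim_\alpha A_\alpha\big)\simeq\lim_\alpha\colim_\beta\Map(B_\beta,A_\alpha).\]
These pro-categories have all colimits, and $\Pro(\cD)$ is stable.
Finite colimits are computed levelwise and commute with limits of inverse systems.
The coproduct of a sequence of towers is
\begin{equation}\label{coproduct}
\coprod_i\lim_k E_{ik}\simeq\lim_{f\in\N^\N}\coprod_i E_{i,f(i)},
\end{equation}
as one sees by mapping both sides to a constant object.

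Embed a metrizable space $X$ in an ANR as a closed subset.
Its open neighborhoods form an object $\Sh X$ of $\Pro(\cS)$.
For every ANR $P$, the space $\Map(\Sh X,P)$ is equivalent to the Kan complex $\Map(X,P)$ of all maps $X\times\Delta^k\to P$.
The strong shape morphisms $X\to Y$ are the elements of $[\Sh X,\Sh Y]$.
(See \cite{Mar} for the description of strong shape by inverse systems localized at level homotopy equivalences,
\cite{BHH} for the comparison with $\Pro(\cS)$, and also \cite[\S7.1.6]{Lu}.)
In the pro-homotopy category $\Sh X$ is isomorphic to the system of nerves \cite{MS}.

If $K$ is the limit of a tower of compacta $K_k$, then $\Sh K\simeq\lim\Sh K_k$.
If $X=\bigcup K_i$, where the $K_i\subset\Int K_{i+1}$ are compact, then
\begin{equation}\label{exhaust}
\Sh X\simeq\colim_i\Sh K_i.
\end{equation}
Indeed, $\Map(X,P)$ is the strict limit of the tower $\Map(K_i,P)$, whose bonding maps are Kan fibrations
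by Borsuk's homotopy extension theorem.

Applying singular chains to $\Sh X$, we get the object $C(X)$ of $\Pro(\cD)$.
The strong homology of $X$ is $\bar H_n(X)=[\Z[n],C(X)]$.
For compacta this is Steenrod homology.
The chain functor $\Pro(\cS)\to\Pro(\cD)$ is a left adjoint, so \eqref{exhaust} gives
$C(X)\simeq\colim_iC(K_i)$.

\subsection{Exhaustions}

A {\it perfect tower} is an object $K=\lim_kQ_k$ of $\Pro(\cD)$, where each $Q_k$ is a bounded complex of finitely
generated free abelian groups.
For example, the chains of a compactum form a perfect tower.
For perfect towers $D$ and $K$ put
\[q[D,K]=\lim_k\,[D,Q_k].\]
These are the morphisms $D\to K$ in the pro-category of the homotopy category of $\cD$.
Each group $[D,Q_k]$ is countable, and $[D,K]\to q[D,K]$ is surjective by the Milnor sequence.
If $A$ is constant, then $[K,A]=\colim_k[Q_k,A]$.
So for $e\in[K,A]$ and $y\in q[D,K]$ the composite $ey\in[D,A]$ is defined.

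An {\it exhaustion} of an object $\bX$ of $\Pro(\cD)$ is a presentation
\[\bX\simeq\colim\big(K_0\xr{\iota_0}K_1\xr{\iota_1}\cdots\big),\]
where the $K_i=\lim_kQ_{ik}$ are perfect towers.
Let $c(\bX)$ be this sequence, regarded as an ind-object of the category of perfect towers with morphisms $q[-,-]$.
Put
\begin{alignat*}{2}
p[D,\bX]&=\colim_i q[D,K_i],&\qquad H_n(\bX)&=\colim_i\,[\Z[n],K_i],\\
pH_n(\bX)&=p[\Z[n],\bX],&\qquad p^1H_n(\bX)&=\colim_i\dl^1_kH_n(Q_{ik}).
\end{alignat*}
The morphisms $c(\bX)\to c(\bY)$ form the group $\lim_ip[K_i,\bY]$.
Both $pH_n$ and $p^1H_n$ are functors of $c(\bX)$.

A priori all of this depends on the exhaustion.
For a local compactum $X$ we exhaust $C(X)$ by the chains of compact subsets, and obtain $c(X)$, $H_n(X)$ and $pH_n(X)$
as in the introduction.

\begin{lemma}\label{split}
$H_n(\bX)\simeq pH_n(\bX)\oplus p^1H_{n+1}(\bX)$.
\end{lemma}

\begin{proof}
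The colimit of the Milnor sequences of the $K_i$ is an exact sequence
\[0\to p^1H_{n+1}(\bX)\to H_n(\bX)\to pH_n(\bX)\to0.\]
If $G_k$ is a tower of finitely generated groups and $m\ge1$, then $\dl^1(G_k/mG_k)=0$, since these groups are finite.
As $\dl^1$ is right exact on towers, $\dl^1G_k$ is divisible.
Hence $p^1H_{n+1}(\bX)$ is divisible, and the sequence splits.
\end{proof}

\subsection{Coherent families}

A family of functions $\phi_f\colon I_f\to\Z$, $f\in\N^\N$, is {\it coherent} if any two of them agree at almost all
points of their common domain.
It is {\it trivial} if some $\phi\colon\N\times\N\to\Z$ agrees with each $\phi_f$ at almost all points of $I_f$.
By \cite{MP}, $\dl^1\bA=0$ if and only if every coherent family is trivial.

\begin{lemma}\label{trivial}
Assume that $\dl^1\bA=0$.
For each $j$ let $(G_{jk})_k$ be a tower of countable abelian groups.
Let $x_f(j)\in G_{j,f(j)}$ be given for all $f\in\N^\N$ and $j\in\N$, so that if $f\le g$, then $x_g(j)$ projects
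to $x_f(j)$ for almost all $j$.
Then there are $y_j\in\lim_kG_{jk}$ such that, for each $f$, the thread $y_j$ projects to $x_f(j)$ for almost all $j$.
\end{lemma}

\begin{proof}
Identify each set $G_{jk}$ with a subset of $\Z$.
For $k\le f(j)$ let $\phi_f(j,k)$ be the image of $x_f(j)$ in $G_{jk}$.
Comparing $f$ and $g$ with $\max(f,g)$, we see that this family is coherent.
Let $\phi$ trivialize it.

If $\phi(j,\cdot)$ is not a thread, this can be seen on an initial segment $k\le f(j)$.
For $f$ chosen in this way, $\phi$ differs from $\phi_f$ in every such column $j$.
So there are only finitely many of them.
Put $y_j=0$ for these $j$, and $y_j=\phi(j,\cdot)$ for the others.
\end{proof}

\section{Recovering compact supports}

\subsection{Reduced products}

Let $A=(A_j)_{j\in\N}$ be a sequence of objects of $\cD$.
Its {\it reduced product} is the tower
\[R(A)=\lim_N\bigoplus_{j\ge N}A_j[1],\]
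with inclusions as bonding maps.
The limit of the cofiber sequences
\[\bigoplus_jA_j\to\bigoplus_{j<N}A_j\to\bigoplus_{j\ge N}A_j[1]\]
is a cofiber sequence $\bigoplus_jA_j\to\prod_jA_j\to R(A)$, where the product is taken in $\Pro(\cD)$.
If $D$ is a perfect tower, then $[D,-]$ commutes with direct sums of constant objects.
Therefore
\begin{equation}\label{reduced}
[D,R(A)]\simeq\rp_j\,[D,A_j].
\end{equation}
This is natural in $D$ and with respect to sequences of morphisms $A_j\to A'_j$.
Deleting finitely many initial terms of $A$, or summing its terms over consecutive finite blocks, replaces $R(A)$ by
a cofinal subtower. On the right side of \eqref{reduced} this has the evident effect.

Let $\cR$ be the full subcategory of the homotopy category of $\Pro(\cD)$ formed by the reduced products.
By \eqref{reduced}, the natural transformation $[K,-]\to[D,-]$ of functors on $\cR$ that is induced by a morphism
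$D\to K$ of perfect towers depends only on its class in $q[D,K]$.

\begin{lemma}\label{standard}
Let $\bX=\colim K_i$ be an exhaustion.

(a) The map $[\bX,R(A)]\to\lim_i[K_i,R(A)]$ is bijective.

(b) For any sequence $e_j\in[K_j,A_j]$ there is a unique $\langle e\rangle\in[\bX,R(A)]$ whose restriction to each
$K_i$ is the class of $(e_j|_{K_i})_{j\ge i}$.

(c) Every morphism $\bX\to R(A)$ becomes of the form $\langle e\rangle$ after composition with
an equivalence $R(A)\simeq R(A')$.
\end{lemma}

\begin{proof}[Proof. (a)]
By the Milnor sequence and \eqref{reduced}, it suffices to show that $\dl^1_i\rp_jG_{ij}=0$ for any towers
$(G_{ij})_i$. Denote their bonding maps by $p$.
Given $a_{ij}\in G_{ij}$, put $b_{ij}=0$ for $i\ge j$, and $b_{ij}=a_{ij}+pb_{i+1,j}$ for $i<j$.
For each $i$ we get $b_{ij}-pb_{i+1,j}=a_{ij}$ for almost all $j$, as required.
\end{proof}

\begin{proof}[(b)] The given classes are compatible, so (a) applies.
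\end{proof}

\begin{proof}[(c)]
Represent the restriction of the morphism to $K_i$ by a sequence $a_{ij}\in[K_i,A_j]$, $j\in\N$.
Choose $j_0<j_1<\dots$ so that $a_{ij}|_{K_l}=a_{lj}$ whenever $l\le i$ and $j\ge j_i$.
Let $A'_i$ be the sum of the $A_j$ with $j_i\le j<j_{i+1}$, and let $e_i\colon K_i\to A'_i$ have components $a_{ij}$.
Under the equivalence $R(A)\simeq R(A')$, the given morphism and $\langle e\rangle$ have the same restriction to
every $K_l$. By (a) they are equal.
\end{proof}

\subsection{The reconstruction}

Let $\Nat_\cR$ denote the set of natural transformations of set-valued functors on $\cR$.
For a perfect tower $D$ and an exhaustion $\bX=\colim K_i$, composition defines a homomorphism
\[\rho\colon p[D,\bX]\to\Nat_\cR\big([\bX,-],\,[D,-]\big).\]
Its target does not involve the exhaustion.

\begin{theorem}\label{reconstruction}
The map $\rho$ is injective. If $\dl^1\bA=0$, then it is bijective.
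\end{theorem}

\begin{proof}
Let $y\in p[D,\bX]$ be nonzero.
It is represented by compatible nonzero elements $y_j\in q[D,K_j]$ for all large $j$.
For these $j$ choose projections $e_j\colon K_j\to Q_{j,k_j}$ with $e_jy_j\ne0$, and let the other $e_j$ be zero.
Then $\rho(y)$ sends $\langle e\rangle$ to the nonzero class of $(e_jy_j)_j$.
This proves injectivity.

Now assume that $\dl^1\bA=0$, and let $\xi$ be a natural transformation.
For $f\in\N^\N$ let $\pi^f$ be the sequence of projections $K_j\to Q_{j,f(j)}$.
Represent $\xi\langle\pi^f\rangle$ by a sequence
\[x_f(j)\in[D,Q_{j,f(j)}],\qquad j\in\N.\]
If $f\le g$, the bonding maps give a morphism of reduced products that carries $\langle\pi^g\rangle$ to
$\langle\pi^f\rangle$, by the uniqueness in Lemma \ref{standard}(b).
By naturality, $x_g(j)$ projects to $x_f(j)$ for almost all $j$.
The groups $[D,Q_{jk}]$ are countable, so Lemma \ref{trivial} yields $y_j\in q[D,K_j]$ such that
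$\xi\langle\pi^f\rangle=(\pi^f_jy_j)_j$ for every $f$.

Any sequence of morphisms $e_j\colon K_j\to A_j$ to constant objects factors through some $\pi^f$.
Using naturality again, we obtain
\begin{equation}\label{evaluation}
\xi\langle e\rangle=(e_jy_j)_j\quad\text{in }\rp_j\,[D,A_j].
\end{equation}

We claim that $y_{j+1}=\iota_jy_j$ for almost all $j$.
Choose $e_j\colon K_j\to A_j$ so that $e_{j+1}y_{j+1}\ne e_{j+1}\iota_jy_j$ whenever $y_{j+1}\ne\iota_jy_j$.
Put $A'_j=A_{j+1}$ and $e'_j=e_{j+1}\iota_j$.
The equivalence $R(A)\simeq R(A')$ carries $\langle e\rangle$ to $\langle e'\rangle$, because both restrict on $K_i$
to the class of $(e_{j+1}|_{K_i})_{j\ge i}$.
By naturality and \eqref{evaluation},
\[e_{j+1}y_{j+1}=e'_jy_j=e_{j+1}\iota_jy_j\]
for almost all $j$. This proves the claim.

So the $y_j$ define an element $y\in p[D,\bX]$.
By \eqref{evaluation}, $\xi$ and $\rho(y)$ agree on all morphisms $\langle e\rangle$.
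By Lemma \ref{standard}(c) they agree everywhere.
\end{proof}

\begin{corollary}\label{functor}
Assume that $\dl^1\bA=0$, and let $\bX$ and $\bY$ be given with exhaustions.
Then every $F\in[\bX,\bY]$ determines a morphism $c(F)\colon c(\bX)\to c(\bY)$.
This assignment is functorial, and if $F$ comes from a morphism of the exhaustions, then $c(F)$ is the induced
morphism. If $F$ is an equivalence, then $H_n(\bX)\simeq H_n(\bY)$ for all $n$.
\end{corollary}

\begin{proof}
Let $\bX=\colim K_i$ and $\bY=\colim L_j$.
By Lemma \ref{standard}(a), a morphism $c(\bX)\to c(\bY)$ induces a natural transformation
\[[\bY,-]=\lim_j\,[L_j,-]\to\lim_i\,[K_i,-]=[\bX,-]\]
of functors on $\cR$. This is compatible with composition.
The resulting map
\[\lim_ip[K_i,\bY]\to\Nat_\cR\big([\bY,-],[\bX,-]\big)=\lim_i\Nat_\cR\big([\bY,-],[K_i,-]\big)\]
is a limit of the bijections of Theorem \ref{reconstruction}.
Let $c(F)$ be the unique morphism that induces precomposition with $F$.
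The stated properties of $c(F)$ follow from uniqueness.

If $F$ is an equivalence, then $c(F)$ is an isomorphism.
It induces isomorphisms on $pH_n$ and $p^1H_{n+1}$, and Lemma \ref{split} applies.
\end{proof}

This proves (1)$\Rightarrow$(2) in Theorem \ref{thA}, as well as its last assertion.
Since a strong shape morphism induces a morphism $C(X)\to C(Y)$, we have (2)$\Rightarrow$(3), and
(3)$\Rightarrow$(4) is trivial. The remaining implication is Theorem \ref{necessity}.

\subsection{$\dl^2$ and Alexandroff's homomorphism}

Let $t_m$ be the endofunctor of $\Pro(\cD)$ that kills homology in degrees $>m$ levelwise.
Write $\bH_m(X)$ for the pro-group $\{H_m(P_\beta)\}$.
There is a fiber sequence
\[t_{n+1}C(X)\to t_nC(X)\to\bH_{n+1}(X)[n+2].\]
Applying $[\Z[n],-]$, we get an exact sequence
\[[\Z[n],t_{n+1}C(X)]\to qH_n(X)\xr{d}\dl^2H_{n+1}(P_\beta).\]

\begin{theorem}\label{tau}
Assume that $\dl^1\bA=0$, and let $X$ be a local compactum.

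(a) The image of $\tau_n^X$ equals $\ker d$.

(b) The map $H_n(X)\to\bar H_n(X)$ is injective.
\end{theorem}

\begin{proof}[Proof. (a)]
An element of $pH_n(X)$ lifts to $H_n(X)$, so its image in $qH_n(X)$ comes from $[\Z[n],C(X)]$ and lies in $\ker d$.

Conversely, let $x\in\ker d$, and lift it to $\tilde x\colon\Z[n]\to t_{n+1}C(X)$.
For any tower $B$ in $\cD$, the map $[\Z[n],B]\to[\Z[n],t_{n+1}B]$ is bijective by the Milnor sequence.
Hence $e\mapsto t_{n+1}(e)\tilde x$ defines maps
\[\xi\colon[C(X),B]\to[\Z[n],B],\]
which are natural with respect to all morphisms between towers in $\Pro(\cD)$.
Reduced products are towers. So by Theorem \ref{reconstruction} there is a $y\in pH_n(X)$ with
$\xi(e)=ey$ whenever $B\in\cR$.

If $B$ is constant, the diagonal $B\to R(B,B,\dots)$ induces an injection on $[\Z[n],-]$.
Therefore $\xi(e)=ey$ for constant $B$ too.
Taking for $e$ the projections of $C(X)$ to its terms, we get $x=\tau_n^X(y)$.
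\end{proof}

\begin{proof}[(b)]
Let $C(X)=\colim K_i$ be the usual exhaustion.
After renumbering, an element of the kernel is a morphism $y\colon\Z[n]\to K_0$ that becomes zero in $C(X)$.
The cofibers $K'_i$ of $\Z[n]\to K_i$ are perfect towers, and they exhaust the cofiber $\bX'$ of $\Z[n]\to C(X)$.
The connecting morphism $\partial\colon\bX'\to\Z[n+1]$ has a section.
By Corollary \ref{functor}, $\partial_*\colon pH_{n+1}(\bX')\to\Z$ is surjective.
Hence $[\Z[n+1],K'_i]\to\Z$ is surjective for some $i$, and so $y$ becomes zero in $K_i$.
\end{proof}

\section{Telescopes of clusters}

\subsection{The strong shape of a telescope}

We now construct a geometric version of the reduced product.
Let $Z_i$, $i\in\N$, be pointed compacta.
Let $V_j$ be the {\it cluster} (metric wedge) of the $Z_i$ with $i\ge j$. It consists of those points of
$\prod_{i\ge j}Z_i$ that have at most one coordinate different from the base point.
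Let $T(Z_\bullet)$ be the mapping telescope of
\[V_0\to V_1\to V_2\to\cdots,\]
where $V_j\to V_{j+1}$ collapses $Z_j$.
If all the $Z_i$ equal $Z$, we write $T(Z)$.

The space $T(Z_\bullet)$ is a local compactum of dimension at most $1+\sup\dim Z_i$.
It is functorial with respect to sequences of pointed maps.
Its finite subtelescopes deformation retract onto the $V_j$.
Steenrod and \v Cech homology take clusters to products (see \cite{Mi}), so for $n\ge1$ there are natural isomorphisms
\begin{equation}\label{telhom}
H_n\big(T(Z_\bullet)\big)\simeq\rp_iH_n(Z_i),\qquad pH_n\big(T(Z_\bullet)\big)\simeq\rp_iqH_n(Z_i).
\end{equation}

Given towers $(E_{ik})_k$ of pointed simplicial sets, one for each $i\in\N$, put
\[U(E_{ik})=\lim_{(j,f)}\ \bigvee_{i\ge j}E_{i,f(i)}\ \in\Pro(\cS_*).\]
Here $(j,f)\in\N\times\N^\N$, and $(j,f)\le(j',f')$ means that $j\le j'$ and $f(i)\le f'(i)$ for all $i\ge j'$.
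The product order gives the same pro-object, by cofinality.
When the $E_{ik}$ are topological spaces, we replace them by their singular complexes.

\begin{lemma}\label{telescope}
If $Z_i=\lim_kZ_{ik}$, where the $Z_{ik}$ are pointed compact polyhedra, then $\Sh T(Z_\bullet)\simeq U(\Sigma Z_{ik})$.
This is natural with respect to sequences of pro-morphisms of the towers.
\end{lemma}

\begin{proof}
We work in $\Pro(\cS_*)$.
For $J\subset\N$ let $W_J$ be the coproduct of the $\Sh Z_i$, $i\in J$.
For finite $J$ it is the strong shape of the wedge, so $\Sh V_j\simeq\lim_NW_{[j,N)}$.
The projections $W_\N\to W_{[0,N)}$ define a morphism $W_\N\to\Sh V_0$.
We compute its cofiber $\Gamma$ in two ways.

Since $W_\N=\colim_jW_{[0,j)}$, we get from \eqref{exhaust} that
\[\Gamma\simeq\colim_j\,\cofib\big(W_{[0,j)}\to\Sh V_0\big)\simeq\colim_j\Sh V_j\simeq\Sh T(Z_\bullet).\]
On the other hand, $W_{[N,\infty)}\to W_\N\to W_{[0,N)}$ is a cofiber sequence, naturally in $N$.
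As cofibers commute with limits of towers,
\[\Gamma\simeq\lim_N\,\cofib\big(W_\N\to W_{[0,N)}\big)\simeq\lim_N\Sigma W_{[N,\infty)}.\]
By \eqref{coproduct} this is $U(\Sigma Z_{ik})$. All the steps are natural.
\end{proof}

The next lemma produces strong shape morphisms from maps that are compatible only modulo finite sets.

\begin{lemma}\label{gluing}
Let $(E_{ik})_k$ and $(E'_{ik})_k$ be towers of pointed simplicial sets, and let $F\subset\N^\N$ be dominating.
Suppose that pointed maps $g_{f,i}\colon E_{i,f(i)}\to E'_{i,f(i)}$ are given for $f\in F$ and $i\in\N$.
Suppose that whenever $f\le^*f'$, the maps $g_{f,i}$ and $g_{f',i}$ commute strictly with the bonding maps for almost all $i$.
Then the maps $\bigvee_{i\ge j}g_{f,i}$ define a morphism $U(E_{ik})\to U(E'_{ik})$.
It is an equivalence if all the $g_{f,i}$ are weak equivalences.
\end{lemma}

\begin{proof}
On $\N\times F$ write $(j,f)\preceq(j',f')$ if $(j,f)\le(j',f')$ and the maps $g_{f,i}$, $g_{f',i}$ commute with the bonding
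maps for all $i\ge j'$.
This is a preorder.
It is directed: given two pairs, take $f''\in F$ that dominates both functions, and then take $j''$ large enough.
Its inclusion in $(\N\times\N^\N,\le)$ is monotone and has cofinal image.
So both pro-objects can be indexed by $(\N\times F,\preceq)$.
Over this set the wedges of the $g_{f,i}$ form a strictly commuting level map.
Finally, a wedge of weak equivalences is a weak equivalence.
\end{proof}

\subsection{Necessity of $\dl^1\bA=0$}

\begin{theorem}\label{necessity}
Suppose that for some $n\ge1$ one of the functors $pH_n$ and $H_n$ factors through the strong shape category of
local compacta. Then $\dl^1\bA=0$.
\end{theorem}

\begin{proof}
Let $h$ be the resulting functor on the strong shape category.
Put $E_k=S^n_0\vee\dots\vee S^n_k$, and let $E=\lim E_k$ be the cluster of spheres.
Fix disjoint balls $B_0,B_1,\dots$ in $S^n$ that miss the base point.
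For $a\in\Z^{k+1}$ define $g_a\colon S^n\to E_k$ as follows.
For $m\le k$ it sends $B_m/\partial B_m$ to $S^n_m$ by a map of degree $a_m$ that depends only on $m$ and $a_m$.
It sends the rest of $S^n$ to the base point.
The composite of $g_a$ with a projection $E_k\to E_l$ equals $g_{(a_0,\dots,a_l)}$.

Let $(\phi_f)$ be a coherent family, and put $g_{f,i}=g_{\phi_f(i,\cdot)}\colon S^n\to E_{f(i)}$.
By Lemmas \ref{telescope} and \ref{gluing}, the suspensions of these maps define a strong shape morphism
$\Phi\colon T(S^n)\to T(E)$.
By \eqref{telhom},
\[h(\Phi)\colon\rp_i\Z\to\rp_i\Z^\N.\]
Represent the image of $(1,1,\dots)$ by a function $\phi\colon\N\times\N\to\Z$.

Fix $f$, and let $T_f$ be the telescope of the sequence $(E_{f(i)})_i$.
The projections $E\to E_{f(i)}$ give a continuous map $r_f\colon T(E)\to T_f$, and the maps $g_{f,i}$ give a continuous
map $g_f\colon T(S^n)\to T_f$.
Under Lemma \ref{telescope}, both $r_f\Phi$ and $g_f$ are represented by the level map
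$\big(\bigvee_{i\ge j}\Sigma g_{f,i}\big)_j$ of towers.
Hence $h(r_f)h(\Phi)=h(g_f)$.
Evaluating at $(1,1,\dots)$, we find that $\phi|_{I_f}$ and $\phi_f$ agree in almost all columns.
The columns of $I_f$ are finite, so $\phi$ trivializes the family.
\end{proof}

This completes the proof of Theorem \ref{thA}.

\subsection{Tall towers}

Let $L_0\leftarrow L_1\leftarrow\cdots$ be a tower of abelian groups.
For $x\in L_k$ and an ordinal $\alpha$, define the relation $\hgt x\ge\alpha$ by recursion.
It holds if for every $\beta<\alpha$ the element $x$ has a preimage $x'\in L_{k+1}$ with $\hgt x'\ge\beta$.
If $x$ belongs to a thread, then $\hgt x\ge\alpha$ for all $\alpha$.
If $\hgt x\ge\beta+\omega$, then $x$ has a preimage of height $\ge\beta$ in every $L_l$ with $l\ge k$.

This is the transfinite image filtration of the tower, see \cite{CI}.
Towers for which it is long are constructed in \cite{CL}, and the following lemma is close in spirit to
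the ``fishbone'' construction used there. We prove the exact statement that we need.

\begin{lemma}\label{tall}
Let $\alpha$ be a countable ordinal and let $S$ be a subgroup of a finitely generated free abelian group $G$.
There is a tower $G=L_0\leftarrow L_1\leftarrow\cdots$ of finitely generated free abelian groups such that
$\lim L_k$ projects isomorphically onto $S$, and $\hgt x\ge\alpha$ for all $x\in G$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ take $G\leftarrow S=S=\cdots$.

Let $\alpha>0$.
Choose $\alpha_0\le\alpha_1\le\dots<\alpha$ so that every $\beta<\alpha$ is at most some $\alpha_m$.
Fix an irrational $2$-adic integer $\theta$, and put
\[\Lambda_m=\{(a,b)\in\Z^2\mid b\equiv\theta a\pmod{2^m}\}.\]
These subgroups decrease, their intersection is zero, and each projects onto the first factor $\Z$.
Let
\[L_1=S\oplus(G\otimes\Z^2)=S\oplus G\oplus G,\qquad S_m=S\oplus(G\otimes\Lambda_m)\subset L_1,\]
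and map $L_1$ to $G$ by $(s,u,v)\mapsto s+u$.
Each $S_m$ maps onto $G$, and $\bigcap_mS_m$ maps isomorphically onto $S$.

The inductive hypothesis for $\alpha_m$ and $S_m\subset L_1$ gives a tower beginning with $L_1$.
Insert $m$ identity maps at its beginning, which does not decrease the heights of elements of $L_1$.
Call the result $(M^m_k)_k$.
Let $L_{1+k}$ be the fiber product over $L_1$ of the groups $M^m_k$, $m\in\N$.
Since $M^m_k=L_1$ for $m\ge k$, this is a finitely generated free abelian group.
The limit of the tower $(L_k)$ is the fiber product of the limits, which is $\bigcap_mS_m\simeq S$.

By induction on $\gamma$, an element of the fiber product has height $\ge\gamma$ if all of its components do.
Let $x\in S_m$.
In the towers $M^l$ with $l\le m$ it belongs to a thread.
In those with $l>m$ it has height $\ge\alpha_l\ge\alpha_m$.
So $\hgt x\ge\alpha_m$ in $(L_k)$.
Every element of $G$ has a preimage in every $S_m$, and hence has height $\ge\alpha$.
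\end{proof}

From now on fix the tower $(L_k)$ given by $G=\Z$, $S=0$ and $\alpha=\omega^2$.
Thus
\[L_0=\Z,\qquad\lim L_k=0,\qquad\hgt 1\ge\omega^2.\]
There is no thread over $1\in L_0$.
Nevertheless, if $\dom=\aleph_1$, there is a coherent family of arbitrarily long partial threads.
The recursion below follows the pattern of \cite{MP} and \cite{DSV}, but no diagonalization against
trivializations is needed: the family is nontrivial because it lives in a tower without nonzero threads.

\begin{lemma}\label{family}
Assume that $\dom=\aleph_1$.
Then there are a dominating sequence $(f_\xi)_{\xi<\omega_1}$, strictly increasing with respect to $\le^*$,
and elements $x_\xi(i)\in L_{f_\xi(i)}$ over $1\in L_0$, with the following property.
If $\eta<\xi$, then $x_\xi(i)$ projects to $x_\eta(i)$ for almost all $i$.
\end{lemma}

\begin{proof}
Take any such sequence $(f_\xi)$ with $f_0=0$, and put $x_0(i)=1$.
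We define $x_\xi$ by recursion, with the additional requirement that
\begin{equation}\label{reserve}
\text{for each $r\in\N$,}\quad\hgt x_\xi(i)\ge\omega\cdot r\ \text{ for almost all $i$.}
\end{equation}
This holds for $\xi=0$.

For $\xi>0$ choose $\eta_0\le\eta_1\le\dots<\xi$ so that every $\eta<\xi$ is at most some $\eta_r$.
Choose $i_0<i_1<\dots$ so that for all $i\ge i_r$:
\begin{itemize}
\item $f_{\eta_r}(i)\le f_\xi(i)$;
\item $x_{\eta_r}(i)$ projects to $x_{\eta_s}(i)$ for all $s\le r$;
\item $\hgt x_{\eta_r}(i)\ge\omega\cdot(r+1)$.
\end{itemize}
For $i_r\le i<i_{r+1}$ let $x_\xi(i)$ be a preimage of $x_{\eta_r}(i)$ in $L_{f_\xi(i)}$ of height $\ge\omega\cdot r$.
For $i<i_0$ take any preimage of $1$.
Then \eqref{reserve} holds, and $x_\xi(i)$ projects to $x_{\eta_s}(i)$ for all $i\ge i_s$.
The required property for every $\eta<\xi$ follows.
\end{proof}

\subsection{Examples: homology}

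Realize $(L_k)$ as the first homology of a tower of finite wedges of circles $C_k$ and pointed maps, with $C_0=S^1$.
In the same way realize the tower $N_k=\ker(L_k\to L_0)$, and wedge each term with one more circle, on which the bonding
maps are the identity.
This gives a tower $(C'_k)$ with $H_1(C'_k)=N_k\oplus\Z$ and $C'_0=S^1$.
Put
\[Z=\lim C_k,\qquad Z'=\lim C'_k,\qquad X=T(Z),\qquad Y=T(Z').\]
The compacta $Z$ and $Z'$ are one-dimensional, and $X$ and $Y$ are two-dimensional local compacta.

\begin{theorem}\label{examples}
(a) $H_1(X)=0$ and $H_1(Y)\simeq\rp_i\Z$.

(b) If $\dom=\aleph_1$, then $\Sh X\simeq\Sh Y$.

(c) If $\dl^1\bA=0$, then the pro-groups $\bH_2(X)$ and $\bH_2(Y)$ are not isomorphic.
In particular, $X$ and $Y$ have different shapes.
\end{theorem}

\begin{proof}[Proof. (a)]
By the Milnor sequence, $H_1(Z)=\lim L_k=0$ and $H_1(Z')=\lim(N_k\oplus\Z)=\Z$. Now use \eqref{telhom}.
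\end{proof}

\begin{proof}[(b)]
Each $x\in L_k$ over $1\in L_0$ determines an isomorphism
\[\sigma_x\colon N_k\oplus\Z\to L_k,\qquad(a,m)\mapsto a+mx.\]
Denote all bonding maps by $p$. Then $p\sigma_x=\sigma_{px}p$.

Let $E'_k$ be the singular complex of $\Sigma C'_k$.
Replace the tower $(\Sigma C_k)$ by a levelwise equivalent tower $(E_k)$ of pointed Kan complexes and Kan fibrations.
By induction on $k$, we choose for every $x\in L_k$ over $1$ a pointed map $g_x\colon E'_k\to E_k$ that induces
$\sigma_x$ on $H_2$ and, if $k>0$, satisfies
\begin{equation}\label{strict}
pg_x=g_{px}p.
\end{equation}
All these complexes have the homotopy type of wedges of $2$-spheres.
So pointed homotopy classes of maps between them correspond bijectively to homomorphisms on $H_2$.
Thus $\sigma_x$ is induced by some map, and this map satisfies \eqref{strict} up to pointed homotopy.
Lifting the homotopy through the fibration $E_k\to E_{k-1}$, we make the equality strict.
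Each $g_x$ is a weak equivalence by Whitehead's theorem.

Take $f_\xi$ and $x_\xi$ from Lemma \ref{family}, and put $g_{f_\xi,i}=g_{x_\xi(i)}$.
By \eqref{strict} these maps satisfy the hypothesis of Lemma \ref{gluing}.
Together with Lemma \ref{telescope}, this gives
\[\Sh Y\simeq U(E'_k)\simeq U(E_k)\simeq\Sh X.\qedhere\]
\end{proof}

\begin{proof}[(c)]
By Lemma \ref{telescope}, $\Sh X$ and $\Sh Y$ are inverse systems of wedges of $2$-spheres.
A system of complexes with homology in a single degree is equivalent to its homology, by levelwise truncation.
So $C(X)\simeq\Z\oplus\bH_2(X)[2]$, and likewise for $Y$.
An isomorphism of the pro-groups would therefore give $C(X)\simeq C(Y)$.
By Corollary \ref{functor}, this contradicts (a).
\end{proof}

This proves Theorem \ref{thB}. The next example completes the proof of Theorem \ref{thC}.

\begin{example}\label{kernel}
Assume that $\dom=\aleph_1$.
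Let $M$ be the reduced mapping cone of the projection $Z\to C_0=S^1$. Consider the induced maps
\[T(Z)\xr{u}T(S^1)\xr{v}T(M).\]
The composite $vu$ is null-homotopic, since it factors through the contractible space $T(CZ)$, where $CZ$ is the reduced cone.
The extra circle of $Z'$ gives a strong shape morphism $s\colon T(S^1)\to T(Z')\simeq T(Z)$.
By \eqref{strict}, $us$ is represented by wedges of copies of the weak equivalence $g_1\colon E'_0\to E_0$.
So $us$ is an equivalence, and therefore $v$ induces zero on $\bar H_1$.

On the other hand, $H_1(S^1)\to H_1(M)$ is injective, because $H_1(Z)=0$.
By \eqref{telhom}, $v$ embeds $\rp_i\Z$ in $H_1\big(T(M)\big)$.
This subgroup lies in the kernel of $H_1\big(T(M)\big)\to\bar H_1\big(T(M)\big)$.
\end{example}

\begin{example}\label{groups}
In ZFC, there are local compacta $X_1$ and $X_2$ with $\bH_m(X_1)\simeq\bH_m(X_2)$ for all $m$, but
$H_2(X_1)=0$ and $H_2(X_2)\simeq\Z$.
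So the groups $\dl^sH_t(P_\beta)$ alone do not determine $H_*$.

Let $S$ be the dyadic solenoid, with base point $e$.
Then $H_1(S)=0$ and $\tilde H_0(S)\simeq\hat\Z_2/\Z$.
If $z$ is an irrational point of the fiber $\hat\Z_2\subset S$, then $[z]-[e]$ has infinite order.
Hence $H_2(\Sigma S)=0$, and the loop $\Sigma\{e,z\}$ has infinite order in $H_1(\Sigma S)$.
Put $T=T(\Sigma S)$.
Traversing this loop in every summand of the cluster $V_0$ in turn, we get a loop $\lambda$ in $T$.
By \eqref{telhom}, $\lambda$ has infinite order in $H_1(T)$, and $H_2(T)=0$.

Let $X_1=T\cup_\lambda D^2$ and $X_2=T\vee S^2$.
The exact sequences of the pairs $(X_l,T)$ give $H_2(X_1)=0$ and $H_2(X_2)\simeq\Z$.
By Lemma \ref{telescope}, the reduced homology pro-groups of $T$ vanish outside degree $3$.
Each $\Sh X_l$ is obtained from $\Sh T$ by attaching a $2$-cell, as one sees by mapping to an ANR.
So $\bH_2(X_l)\simeq\Z$ and $\bH_3(X_l)\simeq\bH_3(T)$ for $l=1,2$, and the other reduced pro-groups vanish.

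Incidentally, $pH_2(X_1)=0$ and $qH_2(X_1)\simeq\Z$. Thus the $\dl^2$ term in Theorem \ref{thC} cannot be
replaced by zero, contrary to \cite[Conjecture B]{M}.
\end{example}

\subsection{Examples: cohomology}

Let $W=S^m\but P$, where $P$ is a nonempty proper locally compact subset of $S^m$.
The reduced sheaf cochain complexes of the nonempty compact subsets of $W$ form an object $\tilde C^*(W)$ of $\Pro(\cD)$.

\begin{corollary}\label{dual}
(a) If $\dl^1\bA=0$, then any two such spaces with $\tilde C^*(W)\simeq\tilde C^*(W')$ have isomorphic
\v Cech cohomology groups.

(b) If $\dom=\aleph_1$, then there are two such spaces in $S^5$ with $\tilde C^*(W)\simeq\tilde C^*(W')$, but
$H^3(W)=0$ and $H^3(W')\ne0$.
\end{corollary}

\begin{proof}
The complements of the compact subsets of $W$ are the open neighborhoods of $P$.
Poincar\'e duality $R\Gamma_c(O;\Z)\simeq C_*(O)[-m]$ is natural for open sets $O\subset S^m$.
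It gives the chain-level Alexander duality
\[\tilde C^*(W)\simeq\tilde C(P)[1-m],\]
where $\tilde C$ denotes reduced chains.
The right side is exhausted by the shifted reduced chains of compact subsets of $P$.
Also $\tilde H^n(W)\simeq\tilde H_{m-n-1}(P)$ by Sitnikov duality (see \cite{Mi}).
So (a) follows from Corollary \ref{functor}.
For (b), embed the two-dimensional spaces $X$ and $Y$ of Theorem \ref{examples} in $S^5$, and take their complements.
\end{proof}

\begin{remark}
The isomorphism $H_n(X)\simeq H_n(Y)$ in Theorem \ref{thA} is canonical on the subgroup $p^1H_{n+1}$ and on the quotient
$pH_n$, but it depends on the splittings in Lemma \ref{split}.
We do not know whether $\dl^1\bA=0$ makes $H_n$ itself a functor on the strong shape category of local compacta.
By Theorem \ref{necessity} the condition is necessary for this.
\end{remark}

\end{document}
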